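\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\scF}{\mathcal F}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\brak}[1]{\left( #1 \right)}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{MARKOVIAN BSDE'S WITH NON-MARKOVIAN SOLUTIONS:\\ A SHARP TEST FOR UNIQUENESS}
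\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that a multidimensional Markovian BSDE can have a continuum of solutions although its parabolic system is well posed and it has only one Markovian solution. We consider drivers with a H\"older singularity in the control variable, as they arise in stochastic differential games, and smooth nondegenerate terminal conditions. For these we give a necessary and sufficient condition for uniqueness in the form of an integral test. It admits every H\"older exponent above $1/2$, which is a regularizing effect of the noise. If the test fails, then for every maturity, the initial values of the solutions fill a ball, and this persists under perturbations of the terminal condition. As an application, we obtain that a standard game with nondegenerate noise and effort cost $|a|^q$ has a unique Nash equilibrium if and only if $q<3$. For $q \ge 3$, its unique Markovian equilibrium is Pareto dominated by path-dependent subgame perfect equilibria.
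\end{abstract}

\section{Introduction}

The subject of this paper is the uniqueness of solutions to $d$-dimensional backward stochastic differential equations (BSDEs)
\begin{equation} \label{bsde}
Y_t = g(X_T) + \int_t^T f(X_s,Z_s) ds - \int_t^T Z_s dW_s,
\end{equation}
where $W$ is a Brownian motion, $X = x_0 + W$, and the driver $f$ is continuous but not Lipschitz. A classical solution $u$ of the parabolic system
\begin{equation} \label{pde}
\partial_t u + \tfrac12 \Delta u + f(x,Du) = 0, \qquad u(T,\cdot) = g,
\end{equation}
gives the solution $(u(t,X_t), Du(t,X_t))$ of \eqref{bsde}. If $f$ is Lipschitz, there is no other one by Pardoux and Peng (1990), and the two equations are interchangeable.

For non-Lipschitz systems, existence is often proved by compactness. Hamad\`ene et al.\ (1997) and Xing and \v{Z}itkovi\'c (2018) find compact sets of functions of $(t,x)$. Cheridito and Nam (2017) write a backward equation as a fixed point problem in $L^2(\scF_T)^d$ and apply Krasnoselskii's theorem to a compact perturbation of a contraction. Such arguments do not tell whether there are further solutions. For drivers that are uniformly continuous in $z$, uniqueness is known if $d=1$ (Jia, 2008) or if $f^i$ depends only on the $i$-th row of $z$ (Fan et al., 2010, complementing Hamad\`ene, 2003). Both conditions exclude the BSDEs of nonzero-sum games, in which the action of one player enters the equations of the others.

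We answer the uniqueness question for drivers of the form
\begin{equation} \label{driver}
f^i(x,z) = f^i_0(x,z) + \sum_{j \neq i} B^{ij}(x,z) \vp(z^{jj}), \qquad i = 1, \dots, d,
\end{equation}
where $f_0$ and $B$ are locally Lipschitz and $\vp$ has a H\"older singularity at $0$. In a game, $\vp(z^{jj})$ is the optimal action of player $j$, and $B^{ij}$ is its effect on player $i$. Set
$$
I(w) := 1 + \int_w^\infty \vp'(s)^2 ds, \qquad w > 0.
$$
For smooth periodic terminal conditions satisfying two open nondegeneracy conditions and short maturities, we prove that \eqref{bsde} has exactly one Markovian solution, and that it has no other solution if and only if
\begin{equation} \label{test}
\int_0^1 \frac{dw}{w\, I(w)^2} = \infty.
\end{equation}
If $\vp(s) = \sgn(s) |s|^\alpha$ near $0$, this means $\alpha > 1/2$. If \eqref{test} fails, then for every maturity, all points of a ball around $u(0,x_0)$ are initial values of solutions with bounded $Y$ and $Z$. The uniqueness statements hold for as long as the zeros of $\partial_j u^j$ remain nondegenerate, and we give examples in which this is so for all maturities.

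This has three consequences. First, \eqref{bsde} and \eqref{pde} are not equivalent: the solution of the PDE can be unique and depend on the data in a Lipschitz way while the BSDE is ill posed. Secondly, the fixed points of the map studied by Cheridito and Nam (2017) need not form a locally compact set. Finally, nondegenerate noise and strictly convex costs do not make the Nash equilibrium of a finite-horizon game unique. Quartic costs and trigonometric payoffs already give a continuum of equilibria.

The closest earlier results concern other classes of equations. Jackson and \v{Z}itkovi\'c (2022) show that linear systems with unbounded coefficients can have several solutions. Wang (2026) constructs special terminal conditions for which the quadratic system of a two-player game has more than one solution, and proves that uniqueness is generic for this system with respect to convergence in probability. Here, the driver has linear growth, non-uniqueness holds on a $C^2$-open set of Markovian data, it cannot be detected from the PDE, and its onset is determined exactly. Uniqueness for all uniformly continuous drivers is asserted in Theorem 3.1 of Li and Shi (2015). Example \ref{ex:bounded} below shows that this cannot hold. We do not treat discontinuous $\vp$, such as the ones of bang-bang games.

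The reason for the gap between \eqref{bsde} and \eqref{pde} is the following. If $Z^{jj}$ crosses zero like a Brownian motion, then $\vp'(Z^{jj}_t)$ is integrable in time, and this is enough for the PDE. But a path-dependent solution can change $Z^{jj}$ by an amount $k$ whose sign is adapted to its own past. This creates a drift $\vp'(Z^{jj}) k$ at a cost of $k^2$ in quadratic variation. The best choice of $k$ pulls $Y$ towards $u(t,X_t)$ at a rate of order $\vp'(Z^{jj})^2$, which need not be integrable. The test \eqref{test} decides whether a nonzero deviation can be removed in finite time. To prove that it can, we trap the deviation in a random ellipsoid that shrinks to a point. Keeping continuation values inside a set by means of tangential noise is an idea of Sannikov (2007); see also Soner and Touzi (2002). The uniqueness proof uses maximal functions in the manner of Crippa and De Lellis (2008).

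Section \ref{sec:main} contains the assumptions, the main theorem and two estimates for the solution of \eqref{pde}. The uniqueness statements are proved in Section \ref{sec:uni}, and the non-Markovian solutions are constructed in Section \ref{sec:non}. In Section \ref{sec:appl}, we draw the conclusions for fixed point problems and games.

\section{Markovian BSDEs and the integral test}
\label{sec:main}

Fix $d \ge 2$, $T > 0$ and $x_0 \in \bbR^d$. Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\scF_t)$, and set $X = x_0 + W$. We use the following notation:
\begin{itemize}
\item $|.|$ is the Euclidean norm of vectors and matrices, $e_j$ the $j$-th unit vector, and $\bbE_t := \bbE[\, \cdot \mid \scF_t]$.
\item $\diag z$ is the vector $(z^{11}, \dots, z^{dd})$ if $z$ is a matrix, and the diagonal matrix with entries $z^j$ if $z$ is a vector.
\item $Du = (\partial_j u^i)_{ij}$ is the Jacobian in $x$. Periodic means $2\pi$-periodic in each $x^j$.
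\item $P_t$ is the semigroup of $W$ and $p_t$ its kernel.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}
Throughout, $f$ is given by \eqref{driver}, and we assume:
\begin{itemize}
\item[{\rm (i)}] $g : \bbR^d \to \bbR^d$ is periodic and of class $C^3$.
\item[{\rm (ii)}] $f_0 : \bbR^d \times \bbR^{d \times d} \to \bbR^d$ and $B : \bbR^d \times \bbR^{d \times d} \to \bbR^{d \times d}$ are locally Lipschitz and periodic in $x$, with $|f_0| + |B| \le C(1+|z|)$ and $B^{ii} = 0$ for all $i$.
\item[{\rm (iii)}] $\vp : \bbR \to \bbR$ is odd, bounded and not identically zero. On $\bbR_+$ it is nondecreasing and concave, and $\vp(s) \le C s^\beta$ for some $\beta > 0$.
\end{itemize}
Since $\vp$ is bounded, we may and do assume $\beta < 1/2$. By $\vp'$ we mean the right derivative on $(0,\infty)$. Concavity gives $\vp'(s) \le C s^{\beta-1}$ and $|\vp(s+h) - \vp(s)| \le 2 \vp(|h|)$. Using the first bound for $|h| \le |s|/2$ and the second one otherwise, one obtains
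\begin{equation} \label{phi}
|\vp(s+h) - \vp(s)| \le C |s|^{\beta-1} |h|, \qquad \mbox{and moreover,} \qquad I(w) \le C w^{2\beta-1} \mbox{ for } w \le 1.
\end{equation}

\begin{definition}
A solution of \eqref{bsde} is a pair of a continuous adapted process $Y$ in $\bbR^d$ and a progressively measurable process $Z$ in $\bbR^{d \times d}$ that satisfy \eqref{bsde} and $\bbE [\sup_t |Y_t|^2 + \int_0^T |Z_t|^2 dt] < \infty$. It is Markovian if $Z_t = v(t,X_t)$ almost everywhere for a Borel function $v$.

A classical solution of \eqref{pde} is a periodic solution $u$ such that $u$, $\partial_t u$, $Du$ and $D^2 u$ are continuous on $[0,T] \times \bbR^d$. We write $\zeta := \diag Du$ and call $u$ regular on $[t_0,T]$ if $D\zeta^j(t,x) \neq 0$ whenever $t \in [t_0,T]$ and $\zeta^j(t,x) = 0$.
\end{definition}

The nondegeneracy conditions on the terminal condition are:
\begin{itemize}
\item[{\rm (R)}] For every $j$, zero is a regular value of $\partial_j g^j$.
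\item[{\rm (N)}] There is a point $x_*$ with $\diag Dg(x_*) = 0$ at which the matrices
$$
S := D(\diag Dg)(x_*) \quad \mbox{and} \quad B_* := B(x_*, Dg(x_*))
$$
are invertible.
\end{itemize}
Both are preserved under $C^2$-small perturbations of $g$.

\begin{lemma} \label{lemma:pde}
For every $T$, the system \eqref{pde} has a classical solution. Under {\rm (R)}, every classical solution is regular on some interval $[T-\tau,T]$ with $\tau > 0$. Moreover, there is a $T_0 > 0$ such that for $T \le T_0$, there exists a classical solution that is regular on $[0,T]$.
\end{lemma}

\begin{proof}
Consider the map
\begin{equation} \label{mild}
v \mapsto DP_{T-t} g + \int_t^T DP_{s-t} f(\cdot, v(s,\cdot)) ds
\end{equation}
on the continuous periodic functions with the norm $\sup e^{-\lambda(T-t)} |v(t,x)|$. Since $\norm{DP_t k}_\infty \le C t^{-1/2} \norm{k}_\infty$ and $f$ has linear growth, it leaves a ball invariant if $\lambda$ is large. It is continuous, and the image of the ball is bounded in a H\"older space. So it has a fixed point $v$ by Schauder's theorem. Then $f(x,v(t,x))$ is H\"older continuous, and by the Schauder estimates for the heat equation (Lady\v{z}enskaja et al., 1968, Chapter IV), $v$ is the Jacobian of a classical solution. The second claim follows from the continuity of $\zeta$ and $D\zeta$ and periodicity. The third one follows from the second by a shift in time.
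\end{proof}

Our main result is the following.

\begin{theorem} \label{thm:main}
Let $u$ be a classical solution of \eqref{pde}. Then the following hold:
\begin{itemize}
\item[{\rm a)}] If $u$ is regular on $[0,T]$, then $(u(t,X_t), Du(t,X_t))$ is the only Markovian solution of \eqref{bsde}.
\item[{\rm b)}] If $u$ is regular on $[0,T]$ and \eqref{test} holds, it is the only solution of \eqref{bsde}.
\item[{\rm c)}] Assume {\rm (R)} and {\rm (N)} hold and \eqref{test} fails. Then for all $t_1 \in [0,T)$ and $\eps > 0$, there exists an $r > 0$ with the following property. For every $\scF_{t_1}$-measurable random vector $\eta$ with $|\eta| \le r$, the BSDE \eqref{bsde} has a solution on $[t_1,T]$ such that
$$
Y_{t_1} = u(t_1,X_{t_1}) + \eta \quad \mbox{and} \quad |Y_t - u(t,X_t)| + |Z_t - Du(t,X_t)| \le \eps, \quad t \in [t_1,T].
$$
\end{itemize}
\end{theorem}

Together with Lemma \ref{lemma:pde}, this gives

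\begin{corollary} \label{cor:iff}
Assume {\rm (R)} and {\rm (N)}, and let $T \le T_0$. Then \eqref{bsde} has exactly one Markovian solution, and it has no other solution if and only if \eqref{test} holds.
\end{corollary}

From now on, $u$ is a fixed classical solution, on which constants may depend. We set
$$
\Lambda(t,x) := 1 + \sum_{j=1}^d |\zeta^j(t,x)|^{\beta-1}
$$
and abbreviate $\Lambda_t = \Lambda(t,X_t)$ and $\zeta_t = \zeta(t,X_t)$. For all matrices $h$, one has
\begin{equation} \label{lip}
|f(x,Du(t,x) + h) - f(x,Du(t,x))| \le C \Lambda(t,x) |h|.
\end{equation}
This follows from (ii) and \eqref{phi} for $|h| \le 1$ and from the linear growth of $f$ for $|h| \ge 1$.

\begin{lemma} \label{lemma:occ}
Let $u$ be regular on $[t_0,T]$. There are constants $C, r_0 > 0$ such that for all $j$, $s \in [t_0,T]$, $t \in (0,2T]$, $x \in \bbR^d$ and Borel functions $m : \bbR \to [0,\infty]$,
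\begin{equation} \label{occ}
\int p_t(x-y) m(\zeta^j(s,y)) dy \le \frac{C}{\sqrt{t}} \int_{\bbR} m(r) dr + \sup_{|r| > r_0} m(r).
\end{equation}
In particular,
\begin{equation} \label{occLambda}
\int p_t(x-y) \Lambda(s,y) dy \le C t^{(\beta-1)/2} \quad \mbox{and} \quad \bbE \int_{t_0}^T \Lambda_s ds < \infty.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, there is an $r_0 > 0$ such that, modulo periods, the set $\{(s,y) : s \ge t_0, \, |\zeta^j(s,y)| \le r_0\}$ is covered by finitely many boxes, on each of which $|\partial_k \zeta^j| \ge c$ for one index $k$. On such a box, the integral of $m(\zeta^j)$ with respect to $y^k$ is at most $c^{-1} \int m$. The periodized one-dimensional heat kernel is bounded by $C/\sqrt{t}$, and the kernels in the other coordinates have integral one. This proves \eqref{occ}. For \eqref{occLambda}, choose $m(r) = |r|^{\beta-1} 1_{\{|r| \le \sqrt{t}\}}$ and note that $|r|^{\beta-1} \le m(r) + t^{(\beta-1)/2}$.
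\end{proof}

\begin{lemma} \label{lemma:ito}
If $u$ is regular on $[t_0,T]$, then on this interval,
$$
d\zeta^j_t = \alpha^j_t dt + D\zeta^j(t,X_t) dW_t \quad \mbox{with} \quad |\alpha^j_t| \le C \Lambda_t.
$$
\end{lemma}

\begin{proof}
Apply It\^o's formula to $u^j_\eps(t,X_t)$, where $u^j_\eps(t,x) := (u^j(t,x+\eps e_j) - u^j(t,x))/\eps$. By \eqref{pde}, (ii), \eqref{lip} and the boundedness of $D^2 u$, the drift is bounded by $C \Lambda_t$. As $\eps \to 0$, $u^j_\eps$ and $Du^j_\eps$ converge uniformly to $\zeta^j$ and $D\zeta^j$. So the finite variation parts converge uniformly in probability. The increments of their limit are bounded by those of $C \int \Lambda_s ds$, which proves the claim.
\end{proof}

\section{Uniqueness of solutions}
\label{sec:uni}

In this section $u$ is regular on $[0,T]$. We start with Markovian solutions, for which the integrability of $\Lambda$ suffices.

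\begin{proof}[Proof of Theorem \ref{thm:main}.a]
Let $(Y,Z)$ be a solution with $Z_t = v(t,X_t)$. We first show that $v$ can be chosen bounded. Set
$$
k(t,x) := \frac{f(x,v(t,x))}{1 + |v(t,x)|} \quad \mbox{and} \quad \tilde{f}(t,x,z) := k(t,x) \brak{1 + \frac{\langle v(t,x), z \rangle}{|v(t,x)|}},
$$
where $0/0 := 0$. Then $\tilde{f}$ is affine in $z$ with bounded Borel coefficients, and $(Y,Z)$ solves the BSDE with driver $\tilde{f}$. With $\tilde{f}$ in place of $f$, the map \eqref{mild} is a contraction on the bounded Borel functions for large $\lambda$. Let $\tilde{v}$ be its fixed point, and set
$$
\tilde{u}(t,\cdot) := P_{T-t} g + \int_t^T P_{s-t} \tilde{f}(s,\cdot,\tilde{v}(s,\cdot)) ds.
$$
Then $D\tilde{u} = \tilde{v}$. Mollifying in $x$ and applying It\^o's formula shows that $(\tilde{u}(t,X_t), \tilde{v}(t,X_t))$ also solves the BSDE with driver $\tilde{f}$. Since this driver is Lipschitz, $\tilde{v} = v$ almost everywhere. Hence $\tilde{v}$ is a bounded fixed point of \eqref{mild}.

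$Du$ is a fixed point as well. By \eqref{lip}, \eqref{occLambda} and $|Dp_t| \le C t^{-1/2} p_{2t}$, the bounded function $\nu(t) := \sup_x |\tilde{v}(t,x) - Du(t,x)|$ satisfies
\begin{equation} \label{gronwall}
\nu(t) \le C \int_t^T (s-t)^{\beta/2 - 1} \nu(s) ds.
\end{equation}
Multiplying by $e^{-\lambda(T-t)}$ for large $\lambda$ and taking suprema gives $\nu = 0$. So $Z_t = Du(t,X_t)$, and then $Y_t = u(t,X_t)$.
\end{proof}

\begin{remark} \label{rem:stable}
If $\hat{u}$ is a classical solution of \eqref{pde} for other data $(\hat{f},\hat{g})$, the argument leading to \eqref{gronwall} yields
$$
\norm{D\hat{u} - Du}_\infty \le C \brak{\norm{D\hat{g} - Dg}_\infty + \|(\hat{f} - f)(\cdot, D\hat{u})\|_\infty}.
$$
So the solution of \eqref{pde} is unique and depends on the data in a Lipschitz way, whether or not \eqref{test} holds.
\end{remark}

To compare an arbitrary solution with the Markovian one, we set
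$$
\eta_t := Y_t - u(t,X_t), \qquad h_t := Z_t - Du(t,X_t)
$$
and $\delta f_t(h) := f(X_t, Du(t,X_t) + h) - f(X_t, Du(t,X_t))$. Then \eqref{bsde} is equivalent to $\eta_T = 0$ and
\begin{equation} \label{dev}
d\eta_t = - \delta f_t(h_t) dt + h_t dW_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}.b]
Since $g$ is bounded and $f$ has linear growth, It\^o's formula for $e^{\lambda t} |Y_t|^2$ shows that $|Y_t|^2 + \bbE_t \int_t^T |Z_s|^2 ds \le C$ for every solution. The same bound then holds for $(\eta,h)$.

For $w \in (0,1]$, define
$$
\vp_w(s) := \int_0^s \vp'(|r|) 1_{\{|r| > w\}} dr \quad \mbox{and} \quad m_w(s) := \sup_{k \neq 0} \frac{|\vp_w(s+k) - \vp_w(s)|}{|k|}.
$$
Then $|\vp - \vp_w| \le C w^\beta$, and $m_w(s) \le C |s|^{\beta-1}$ by \eqref{phi}. The Hardy--Littlewood maximal inequality gives $\int m_w^2 \le C \int (\vp_w')^2 \le C I(w)$. As in \eqref{lip}, one has
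$$
|\delta f_t(h)| \le \Pi_t |h| + C w^\beta \quad \mbox{for} \quad \Pi_t := C \Big(1 + \sum_j m_w(\zeta^j_t)\Big),
$$
and \eqref{occ} implies $\bbE_t \int_t^{t+s} \Pi_r^2 dr \le C I(w) \sqrt{s}$. So there is a $c_1 > 0$, independent of $w$, such that the left side is at most $1/16$ for $s \le c_1/I(w)^2$.

Consider an interval $[t',t'']$ of length at most $c_1/I(w)^2$, and let $a$ and $b^2$ be the suprema over $t \in [t',t'']$ of $\norm{\eta_t}_\infty$ and $\|\bbE_t \int_t^{t''} |h_s|^2 ds\|_\infty$. By It\^o's formula and the Cauchy--Schwarz inequality,
$$
|\eta_t|^2 + \bbE_t \int_t^{t''} |h_s|^2 ds \le \norm{\eta_{t''}}_\infty^2 + \frac{ab}{2} + C a w^\beta.
$$
Hence $a^2 + b^2 \le 2 \norm{\eta_{t''}}^2_\infty + ab + C a w^\beta$. With $ab \le a^2/4 + b^2$, this gives
\begin{equation} \label{double}
a \le 2 \norm{\eta_{t''}}_\infty + C_1 w^\beta
\end{equation}
for a constant $C_1 \ge 1$ that does not depend on $w$.

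Define $w_k$ by $C_1 w_k^\beta = 3^{-k}$. By \eqref{double}, if $\norm{\eta_{t''}}_\infty \le 3^{-k}$, then $|\eta| \le 3^{-k+1}$ on a preceding interval of length $s_k := c_1/I(w_k)^2$. Since $I$ is nonincreasing and $(w_k)$ is geometric, \eqref{test} implies $\sum_k s_k = \infty$. Given $k_0$, choose $k_1$ with $s_{k_0} + \dots + s_{k_1} \ge T$. Starting from $\eta_T = 0$ and using $k = k_1, \dots, k_0$ in turn, one obtains $|\eta| \le 3^{-k_0+1}$ on $[0,T]$. So $\eta = 0$, and therefore $h = 0$.
\end{proof}

\section{Existence of non-Markovian solutions}
\label{sec:non}

We now read \eqref{dev} as a forward equation in which $h$ is a control. The task is to steer $\eta$ to zero with probability one.

\subsection{Staying in a moving ellipsoid}

Let $\rho^1, \dots, \rho^d$ be strictly positive It\^o processes on an interval $[t_0,t']$ with
$$
d\rho^j_t = \rho^j_t (\mu^j_t dt + \sigma^j_t dW_t),
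$$
let $\sigma_t$ be the matrix with rows $\sigma^j_t$, and set $R_t := B_* \diag \rho_t$. The ellipsoid at time $t$ is the image of the unit ball under $R_t$. Given matrices $N_t(\theta)$ with rows $N^j_t(\theta)$, which are progressively measurable jointly with $\theta \in \bbR^d$, $|\theta| < 1$, we define
\begin{align}
h_t(\theta) &:= R_t \brak{(\diag \theta) \sigma_t + N_t(\theta)}, \label{htheta}\\
b^j_t(\theta) &:= - \brak{R_t^{-1} \delta f_t(h_t(\theta))}^j - \mu^j_t \theta^j - N^j_t(\theta) \cdot \sigma^j_t. \label{btheta}
\end{align}
If $\eta$ solves \eqref{dev} with $h_t = h_t(\hat{\theta}_t)$ for a process $\hat{\theta}$, then by It\^o's formula, $\theta_t := R_t^{-1} \eta_t$ satisfies
\begin{equation} \label{dtheta}
d\theta^j_t = \brak{b^j_t(\hat{\theta}_t) + (\hat{\theta}^j_t - \theta^j_t)(\mu^j_t - |\sigma^j_t|^2)} dt + \brak{N^j_t(\hat{\theta}_t) + (\hat{\theta}^j_t - \theta^j_t) \sigma^j_t} dW_t.
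\end{equation}
The choice $\hat{\theta} = \theta$ would lead to an SDE with non-Lipschitz coefficients, which might not have a strong solution. We avoid this by updating $\hat{\theta}$ only at stopping times, as in the theory of positional games of Krasovskii and Subbotin (1988).

\begin{lemma} \label{lemma:viab}
Assume that, almost everywhere in $(t,\omega)$ and for all $|\theta| < 1$,
\begin{equation} \label{tangent}
\theta^\top N_t(\theta) = 0 \quad \mbox{and} \quad \theta \cdot b_t(\theta) + \tfrac12 |N_t(\theta)|^2 \le 0,
\end{equation}
and that $|b_t(\theta)| + |N_t(\theta)|^2 + |\mu_t| + |\sigma_t|^2 \le \Xi_t$ for a progressively measurable process $\Xi$ with $\int_{t_0}^{t'} \Xi_t dt < \infty$ almost surely. Let $\eta_{t_0}$ be $\scF_{t_0}$-measurable with $|R_{t_0}^{-1} \eta_{t_0}| < 1$. Then there is a progressively measurable process $\hat{\theta}$ in the open unit ball such that the solution of \eqref{dev} with $h_t = h_t(\hat{\theta}_t)$ satisfies $|R_t^{-1} \eta_t| < 1$ for all $t \in [t_0,t']$.
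\end{lemma}

\begin{proof}
Set $m_t := 1 - |\theta_t|^2$ and $\tau_0 := t_0$. Given $\tau_n$, use $\hat{\theta}_t := \theta_{\tau_n}$ up to
$$
\tau_{n+1} := \inf \{t \ge \tau_n : |\theta_t - \theta_{\tau_n}| \ge m_{\tau_n}/4\} \wedge t'.
$$
This defines $\eta$ on $[\tau_n,\tau_{n+1}]$ by explicit integrals. On this interval, $|\theta_t| < 1$ and $m_t \ge m_{\tau_n}/2$, so that $|\theta_t - \hat{\theta}_t| \le m_t/2$. It follows from \eqref{dtheta} and from \eqref{tangent} at $\hat{\theta}_t$ that the drift of $m$ is at least $-C m_t \Xi_t$ and that $d\langle m \rangle_t \le C m_t^2 \Xi_t dt$. Hence $\log m$ is almost surely bounded from below on $[t_0,\sup_n \tau_n)$. Moreover, by \eqref{dtheta} and the integrability of $\Xi$, the sequence $\theta_{\tau_n}$ converges. On the event that $\tau_n < t'$ for all $n$, these two facts contradict $|\theta_{\tau_{n+1}} - \theta_{\tau_n}| = m_{\tau_n}/4$. So $t'$ is reached after finitely many steps.
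\end{proof}

\subsection{Contraction over a short time interval}

The next proposition is the core of the construction. It contracts $\eta$ by the factor $e^{-1/\ell}$ in a time of order $\ell$. The rate $\ell^{-2}$ can be as large as a multiple of $I(w)^2$ if $\eta$ is small in terms of $w$.

\begin{proposition} \label{prop:step}
Assume {\rm (R)} and {\rm (N)}. There are constants $M \ge 1$ and $\eps_0 \in (0,T]$ with the following property. Let $\ell \in (0,\eps_0]$, $w \in (0,1]$, $r > 0$ and $t_0$ satisfy
\begin{equation} \label{scales}
[t_0, t_0 + M\ell] \subseteq [T-\eps_0,T], \qquad \ell I(w) \ge M, \qquad r e^{M/\ell} \le w^3.
\end{equation}
Then for every $\scF_{t_0}$-measurable $\eta_{t_0}$ with $|\eta_{t_0}| \le r$, there is a solution $(\eta,h)$ of \eqref{dev} on $[t_0,t_0+M\ell]$ such that
$$
|\eta_t| + |h_t| \le w \quad \mbox{and} \quad |\eta_{t_0 + M\ell}| \le r e^{-1/\ell}.
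$$
\end{proposition}

\begin{proof}
We choose a large constant $L$, then large constants $K$ and $M$, and finally $\eps_0$. The symbol $o(1)$ stands for terms that tend to zero with $\eps_0$ for fixed $L$, $K$ and $M$, uniformly in all other variables. By Lemma \ref{lemma:pde}, we may assume that $u$ is regular on $[T-\eps_0,T]$. By \eqref{phi} and \eqref{scales}, $w^{1-2\beta} \le C \ell$, so we may also assume $w \le \ell$. Let $\chi : \bbR^d \to [0,1]$ be smooth, with $\chi(y) = 1$ for $|y| \le 1$ and $\chi(y) = 0$ for $|y| \ge 2$.

\medskip
Step 1: Coordinates.\\
Choose an $\scF_{t_0}$-measurable point $\bar{x} \in x_* + 2\pi \bbZ^d$ with $|X_{t_0} - \bar{x}| \le \pi \sqrt{d}$, and set
$$
\Psi(t,x) := S(x - \bar{x}) + \chi\brak{\frac{x - \bar{x}}{a}} \brak{\zeta(t,x) - S(x-\bar{x})}.
$$
One has $\zeta(T,\bar{x}) = 0$ and $D\zeta(T,\bar{x}) = S$. So we can fix $a > 0$ such that, for $t$ near $T$, $D\Psi(t,\cdot)$ is uniformly close to $S$. Then there is a $c_0 \in (0,1]$ such that all singular values of $D\Psi$ lie in $[c_0,1/c_0]$ and $|\Psi(T,x)| \ge c_0 |x - \bar{x}|$. Define
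$$
U_t := \Psi(t,X_t)/\ell \quad \mbox{and} \quad A_t := D\Psi(t,X_t).
$$
Then $|U_{t_0}| \le C/\ell$, and by Lemma \ref{lemma:ito},
\begin{equation} \label{dU}
\ell \, dU_t = \tilde{\alpha}_t dt + A_t dW_t \quad \mbox{with} \quad |\tilde{\alpha}_t| \le C \Lambda_t.
\end{equation}
Since $\Psi(t,\cdot) - \Psi(T,\cdot) = o(1)$, the bound $|U_t| \le 2$ implies $X_t - \bar{x} = o(1)$. Therefore,
\begin{equation} \label{near}
\ell U_t = \zeta_t \quad \mbox{and} \quad B(X_t,Du(t,X_t)) = B_* + o(1) \qquad \mbox{if } |U_t| \le 2.
\end{equation}

\medskip
Step 2: Two auxiliary functions.\\
In this step and up to the choice of $L$ in the next one, constants do not depend on $L$. Let $\kappa$ be the even function with $\kappa(0) = \kappa'(0) = 0$ and
$$
\kappa''(s) = \frac{\ell \, \vp'(\ell |s| + w)^2}{I(w)}.
$$
For $s \ge 0$, one has $\kappa'(s) = 1 - I(\ell s + w)/I(w)$. So $|\kappa'| \le 1$ and $0 \le \kappa(s) \le |s|$. For $s_0 := 1/(4L^2)$, \eqref{phi} and \eqref{scales} give $1 - \kappa'(s_0) \le C \ell (\ell s_0)^{2\beta-1} = o(1)$, and we may assume $\kappa'(s_0) \ge 3/4$. If $s \ge 0$ and $\kappa'(s) < 1/2$, then $s < s_0$, and since $\kappa''$ is nonincreasing on $\bbR_+$, $s_0 \kappa''(s) \ge \kappa'(s_0) - \kappa'(s) \ge 1/4$. Hence for every $s$,
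\begin{equation} \label{kappa}
|\kappa'(s)| \ge 1/2 \quad \mbox{or} \quad \kappa''(s) \ge L^2.
\end{equation}
For $j = 1, \dots, d$, define
$$
\Phi_j(y) := L^{3/2} \sqrt{1 + |y|^2} + \chi(y) \Big(L \kappa(y^j) - \sum_k \kappa(y^k)\Big).
$$
Then $|D\Phi_j| \le C L^{3/2}$, and up to a matrix of norm at most $C L^{3/2}$, the Hessian of $\Phi_j$ equals
$$
\chi(y) \Big(L \kappa''(y^j) e_j e_j^\top - \sum_k \kappa''(y^k) e_k e_k^\top\Big).
$$
We claim that for large $L$ and all $y$,
\begin{equation} \label{coercive}
|D\Phi_j(y)|^2 + \chi(y) \kappa''(y^j) \ge L^2/16.
\end{equation}
Indeed, for $|y| \ge 1$, one has $|D\Phi_j| \ge L^{3/2}/\sqrt{2} - CL \ge L$. For $|y| < 1$,
$$
\partial_j \Phi_j(y) = \frac{L^{3/2} y^j}{\sqrt{1+|y|^2}} + (L-1) \kappa'(y^j).
$$
The two terms have the same sign, and \eqref{coercive} follows from \eqref{kappa}.

The second function compensates for the singularity of $\Lambda$. Let $\psi_1$ have compact support, be smooth away from $0$, and satisfy $\psi_1(s) = |s|^{1+\beta}/(\beta(1+\beta))$ on $[-1,1]$. Set
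$$
\psi(s) := \ell^{1+\beta} \psi_1(s/\ell) \quad \mbox{and} \quad Q_t := \sum_k \psi(\zeta^k_t).
$$
The functions $\kappa$ and $\psi$ have locally absolutely continuous derivatives. So It\^o's formula applies to them, by the It\^o--Tanaka and occupation time formulas (Revuz and Yor, 1999, Chapter VI). For $|s| \le \ell$, one has $\psi''(s) = |s|^{\beta-1}$, and $|D\zeta^k| \ge c$ where $|\zeta^k| \le \ell$. For $|s| > \ell$, one has $|\psi''(s)| + |s|^{\beta-1} \le C \ell^{\beta-1}$. Moreover, $|\psi'| \le C \ell^\beta$. Hence, by Lemma \ref{lemma:ito} and for small $\eps_0$,
\begin{equation} \label{dQ}
dQ_t = q_t dt + \tilde{q}_t dW_t, \qquad q_t \ge c \Lambda_t - C \ell^{\beta-1}, \quad |\tilde{q}_t| \le C \ell^\beta, \quad |Q_t| \le C \ell^{1+\beta}.
\end{equation}

\medskip
Step 3: The ellipsoid.\\
Define
$$
\rho^j_t := r \exp \brak{\frac{M}{2\ell} - \frac{t-t_0}{\ell^2} - \Phi_j(U_t) + \frac{K Q_t}{\ell}}.
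$$
We omit the time index from now on. By \eqref{dU} and \eqref{dQ}, $\ell \sigma^j = - D\Phi_j(U) A + o(1)$, and
$$
\ell^2 \mu^j = -1 + \tfrac12 |\ell \sigma^j|^2 - \tfrac12 {\rm tr}\brak{A^\top D^2\Phi_j(U) A} - \ell D\Phi_j(U) \tilde{\alpha} + K \ell q.
$$
The rows of $A$ have norms in $[c_0,1/c_0]$. So
\begin{align*}
\ell^2 \mu^j \ge {}& \frac{c_0^2}{4} |D\Phi_j(U)|^2 - \frac{L}{2c_0^2} \chi(U) \kappa''(U^j) + \frac{c_0^2}{2} \chi(U) \sum_k \kappa''(U^k)\\
& + (cK - C L^{3/2}) \ell \Lambda - C L^{3/2} - o(1).
\end{align*}
The second term on the right is very negative when $\zeta^j$ is close to zero. It will be offset by an inward drift of $\theta^j$ with rate
$$
\gamma^j := \frac{L \chi(U) \kappa''(U^j)}{c_0^2 \ell^2}, \qquad \mbox{and we set} \qquad \Gamma := \sum_j \gamma^j.
$$
By \eqref{coercive},
$$
\ell^2 (\mu^j + \gamma^j) \ge \frac{c_0^2 L^2}{64} - C L^{3/2} - o(1) + \frac{c_0^4}{2L} \ell^2 \Gamma + (cK - C L^{3/2}) \ell \Lambda.
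$$
Fix $L$ so large that \eqref{coercive} holds and $c_0^2 L^2/64 - C L^{3/2} \ge 2$. From now on, constants may depend on $L$, but not on $K$, $M$, $\ell$, $w$ or $r$. For small $\eps_0$, we have shown that
\begin{equation} \label{slack}
\mu^j + \gamma^j \ge \frac{1}{\ell^2} + c \Gamma + (cK - C) \frac{\Lambda}{\ell}.
\end{equation}
The differences $\Phi_j - \Phi_k$ are bounded, $\Phi_j \ge -C$, and $KQ/\ell = o(1)$. So with $\bar{\rho} := \max_j \rho^j$, it follows from \eqref{scales} that
\begin{equation} \label{sizes}
|\sigma| \le C/\ell, \qquad |R| \le C \bar{\rho}, \qquad |R^{-1}| \le C/\bar{\rho}, \qquad \bar{\rho} \le C w^3.
\end{equation}

\medskip
Step 4: The control.\\
Fix $|\theta| < 1$ and set $h^\circ := R (\diag \theta) \sigma$. By \eqref{sizes},
$$
|h^\circ| \le C \bar{\rho} |\theta|/\ell \le C w^2 \le w/4.
$$
If $\gamma^j \theta^j = 0$, we set $k^j := 0$ and let the $j$-th column of $N(\theta)$ be zero. Otherwise $|U| \le 2$, and by \eqref{near},
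$$
\gamma^j = \frac{L \chi(U) (\pi^j)^2}{c_0^2 \ell I(w)} \quad \mbox{for} \quad \pi^j := \vp'(|\zeta^j| + w) > 0.
$$
Since $\ell I(w) \ge M \ge 1$, this gives
\begin{equation} \label{cost}
\brak{\frac{\gamma^j}{\pi^j}}^2 \le \frac{C \gamma^j}{M} \quad \mbox{and} \quad \frac{\gamma^j}{\pi^j} \le C \pi^j \le \frac{C}{w}.
\end{equation}
On $[-|\zeta^j| - w, |\zeta^j| + w]$, the slope of $\vp$ is at least $\pi^j$, and $\gamma^j \rho^j/\pi^j \le C w^2 \le w/2$. So there is a unique $k^j \in [-w/2,w/2]$ with
\begin{equation} \label{kj}
\vp\brak{\zeta^j + (h^\circ)^{jj} + k^j} - \vp\brak{\zeta^j + (h^\circ)^{jj}} = \gamma^j \rho^j \theta^j.
\end{equation}
It depends measurably on all variables, and $|k^j| \le \gamma^j \rho^j |\theta^j|/\pi^j$. We define the $j$-th column of $N = N(\theta)$ by
$$
N e_j := k^j \brak{v_j - \frac{\theta \cdot v_j}{\theta^j} e_j}, \quad \mbox{where} \quad v_j := R^{-1} e_j.
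$$
Then $\theta^\top N = 0$. Since $R v_j = e_j$ and $R^{jj} = B_*^{jj} \rho^j = 0$, one has $(RN)^{jj} = k^j$. By \eqref{sizes}, $|N e_j| \le C |\theta| \gamma^j/\pi^j$. So \eqref{cost} yields
\begin{equation} \label{N}
|N|^2 \le \frac{C}{M} \Gamma |\theta|^2 \quad \mbox{and} \quad |RN| \le C w^2 \le w/4.
\end{equation}
The control \eqref{htheta} is $h = h^\circ + RN$, and $|h| \le w/2$. By (ii) and \eqref{kj},
$$
\big| \delta f(h) - \delta f(h^\circ) - B(X,Du + h^\circ) (\diag \rho)(\diag \gamma) \theta \big| \le C |RN|.
$$
If $\Gamma > 0$, then $B(X,Du+h^\circ) = B_* + o(1)$ by \eqref{near}. Moreover, $|\delta f(h^\circ)| \le C \Lambda |h^\circ|$ by \eqref{lip}. With \eqref{sizes}, it follows that
$$
\big| R^{-1} \delta f(h) - (\diag \gamma) \theta \big| \le C |\theta| \frac{\Lambda}{\ell} + o(1) \Gamma |\theta| + C |N|.
$$
Inserting this into \eqref{btheta} gives
$$
\theta \cdot b + \tfrac12 |N|^2 \le - \sum_j (\mu^j + \gamma^j) (\theta^j)^2 + |\theta|^2 \brak{C \frac{\Lambda}{\ell} + o(1) \Gamma} + \frac{C |\theta| |N|}{\ell} + \tfrac12 |N|^2.
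$$
The last two terms are at most $|\theta|^2/\ell^2 + C |N|^2$. So by \eqref{slack} and \eqref{N},
$$
\theta \cdot b + \tfrac12 |N|^2 \le |\theta|^2 \left[ (C - cK) \frac{\Lambda}{\ell} + \brak{\frac{C}{M} + o(1) - c} \Gamma \right].
$$
This is nonpositive if $K$ and $M$ are large and $\eps_0$ is small. Thus \eqref{tangent} holds.

\medskip
Step 5: Conclusion.\\
For fixed $\ell$ and $w$, the functions $\kappa''$, $\sigma$ and $N$ are bounded, and $\mu$ and $b$ are bounded by a multiple of $\Lambda$. So by \eqref{occLambda}, the integrability assumption of Lemma \ref{lemma:viab} holds. Since $|U_{t_0}| \le C/\ell$, one has
$$
\rho^j_{t_0} \ge r \exp\brak{\frac{M/2 - C}{\ell}} \quad \mbox{and} \quad \rho^j_{t_0 + M\ell} \le r \exp\brak{- \frac{M}{2\ell} + C}.
$$
For large $M$, the first bound gives $|R_{t_0}^{-1} \eta_{t_0}| < 1$. Lemma \ref{lemma:viab} then provides a solution of \eqref{dev} with $|h| \le w/2$ and $|\eta| \le C \bar{\rho} \le C w^3 \le w/2$. For large $M$, the second bound gives $|\eta_{t_0+M\ell}| \le r e^{-1/\ell}$.
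\end{proof}

\subsection{Reaching zero in finite time}

\begin{proof}[Proof of Theorem \ref{thm:main}.c]
Let $M$ and $\eps_0$ be as in Proposition \ref{prop:step}, and set
$$
w_n := \exp(-2^n), \qquad r_n := w_n^4, \qquad \ell_n := \max \left\{ \frac{M}{I(w_n)}, \, 2^{-3n/4} \right\}.
$$
The integral in \eqref{test} over $[w_n,w_{n-1}]$ is at least $2^{n-1}/I(w_n)^2$. Since \eqref{test} fails, it follows that
\begin{equation} \label{sum}
\sum_n 2^n \ell_n^2 < \infty.
\end{equation}
In particular, $\ell_n \to 0$. One has $\ell_n I(w_n) \ge M$, and for large $n$,
$$
r_n e^{M/\ell_n} \le w_n^4 \exp(M 2^{3n/4}) \le w_n^3.
$$
So near $T$, Proposition \ref{prop:step} applies with $\ell_n$, $w_n$ and every $r \le r_n$. Applying it $k_n := \lceil 2^{n+2} \ell_n \rceil$ times in a row takes any deviation bounded by $r_n$ to one bounded by $r_n \exp(-2^{n+2}) = r_{n+1}$. Since $2^{n+2} \ell_n \ge 1$, the time needed is
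$$
T_n := k_n M \ell_n \le 8 M 2^n \ell_n^2,
$$
which is summable by \eqref{sum}.

Choose $n_0$ so large that the above holds for all $n \ge n_0$, that $w_{n_0} \le \eps$, and that $\tau := \sum_{n \ge n_0} T_n \le \min\{\eps_0, T - t_1\}$. Set $r := r_{n_0}$. On $[t_1,T-\tau]$, take $h = 0$, which keeps $\eta$ constant. Then carry out the stages $n = n_0, n_0+1, \dots$ one after the other. They fill $[T-\tau,T)$, and $|\eta| + |h| \le w_n$ during stage $n$. So $(\eta,h)$ solves \eqref{dev} on $[t_1,T]$ with $\eta_T = 0$, and $Y_t = u(t,X_t) + \eta_t$, $Z_t = Du(t,X_t) + h_t$ is the required solution.
\end{proof}

\section{Fixed point problems and stochastic differential games}
\label{sec:appl}

\subsection{The set of fixed points}

Every $V \in L^2(\scF_T)^d$ can be written as $V = \bbE V + \int_0^T Z^V_s dW_s$. By Theorem 2.3 of Cheridito and Nam (2017), the relation $V = Y_0 + \int_0^T Z_s dW_s$ is a bijection between the solutions of \eqref{bsde} and the fixed points of
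$$
G(V) := g(X_T) + \int_0^T f(X_s,Z^V_s) ds.
$$
Let $V^0$ be the fixed point belonging to $u$.

\begin{corollary} \label{cor:fix}
Assume {\rm (R)} and {\rm (N)} hold and \eqref{test} fails. Then every ball around $V^0$ contains a sequence of fixed points of $G$ without a convergent subsequence. In particular, on no such ball is $G$ the sum of a contraction and a map with relatively compact range.
\end{corollary}

\begin{proof}
Let $\eps \in (0,1]$ and $t_1 = T/2$, and take $r$ from Theorem \ref{thm:main}.c. Let $s_n$ be the Rademacher functions on $[0,t_1]$. Start \eqref{dev} at $\eta_0 = 0$, and use the control $h^n_t = \eps s_n(t) e_1 e_2^\top$ up to the first time $\tau_n$ at which $|\eta|$ reaches $r$, and $h^n_t = 0$ from then until $t_1$. On $[t_1,T]$, continue by Theorem \ref{thm:main}.c. This gives fixed points $V^n$ with $\|V^n - V^0\|_2^2 \le \eps^2 T$. Since the coefficients in \eqref{dev} are bounded uniformly in $n$, there is a dyadic fraction $t_2$ of $t_1$ with $\bbP[\tau_n \le t_2] \le 1/4$ for all $n$. So for large $n \neq m$,
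$$
\norm{V^n - V^m}_2^2 \ge \frac{\eps^2}{2} \int_0^{t_2} (s_n - s_m)^2 dt = \eps^2 t_2.
$$
If $G = G^1 + G^2$ for a contraction $G^1$, then $\|V^n - V^m\|_2 \le C \|G^2(V^n) - G^2(V^m)\|_2$. Hence the range of $G^2$ is not relatively compact.
\end{proof}

\begin{example} \label{ex:bounded}
Let $d = 2$ and $\vp(s) = \sgn(s) \min\{|s|^\alpha, 1\}$ for some $\alpha \in (0,1]$, and consider
$$
f(z) = \brak{\vp(z^{22}), \vp(z^{11})}, \qquad g(x) = (\cos x^1, \cos x^2).
$$
The driver is bounded and H\"older continuous, and (R) and (N) hold with $x_* = 0$. The system \eqref{pde} has a classical solution of the form
$$
u^i(t,x) = e^{-(T-t)/2} \cos x^i + v(t,x^j), \qquad j \neq i,
$$
where $v$ solves an inhomogeneous heat equation. Since $\zeta^j = - e^{-(T-t)/2} \sin x^j$, it is regular on $[0,T]$ for every $T$. As $w \to 0$, $I(w)$ is bounded for $\alpha > 1/2$, of order $\log(1/w)$ for $\alpha = 1/2$, and of order $w^{2\alpha-1}$ for $\alpha < 1/2$. So for all $T$ and $x_0$, the BSDE has exactly one Markovian solution, and it has further solutions if and only if $\alpha \le 1/2$.
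\end{example}

\subsection{Nash equilibria}

Consider a game with $d$ players, in which player $i$ chooses a progressively measurable process $a^i$ with values in $[-1,1]$. Let $\bbP^a$ be the Girsanov measure under which $X$ has drift $a = (a^1, \dots, a^d)$. For a given $q \ge 2$, player $i$ maximizes $J^i_0(a)$, where
$$
J^i_t(a) := \bbE^a_t \left[ g^i(X_T) - \int_t^T \frac{|a^i_s|^q}{q} ds \right].
$$
A Nash equilibrium is Markovian if $a_t$ is a Borel function of $(t,X_t)$. It is subgame perfect if at no stopping time a player can improve the conditional payoff by deviating. We identify controls that agree almost everywhere.

The maximum $H(s) := \max_{|a| \le 1} (as - |a|^q/q)$ is attained only at
$$
\vp(s) = \sgn(s) \min \{|s|^{1/(q-1)}, 1\},
$$
and the driver of the game is
\begin{equation} \label{gamedriver}
f^i(z) = H(z^{ii}) + \sum_{j \neq i} z^{ij} \vp(z^{jj}).
\end{equation}
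It satisfies (ii) and (iii), and in condition (N) one has $B_* = Dg(x_*)$.

\begin{corollary} \label{cor:game}
Assume {\rm (R)} and {\rm (N)}, and let $u$ be a classical solution of \eqref{pde} for the driver \eqref{gamedriver}.
\begin{itemize}
\item[{\rm a)}] If $u$ is regular on $[0,T]$, in particular if $T \le T_0$, the game has exactly one Markovian Nash equilibrium. It has no other Nash equilibrium if and only if $q < 3$.
\item[{\rm b)}] If $q \ge 3$, then for all $T$ and $x_0$, the payoff vectors of subgame perfect equilibria contain a ball around the Markovian equilibrium payoff $u(0,x_0)$. In particular, some of these equilibria are strictly better for every player.
\end{itemize}
\end{corollary}

\begin{proof}
We recall the standard link between the game and the BSDE (see Hamad\`ene et al., 1997). Given $a$, let $(Y^i,Z^i)$ solve the scalar Lipschitz BSDE with terminal condition $g^i(X_T)$ and driver $z \mapsto H(z^i) + \sum_{j \neq i} a^j_t z^j$, $z \in \bbR^d$. It does not depend on $a^i$, and by Girsanov's theorem,
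$$
J^i_t(a) = Y^i_t - \bbE^a_t \int_t^T \brak{H(Z^{ii}_s) - a^i_s Z^{ii}_s + \frac{|a^i_s|^q}{q}} ds,
$$
also at stopping times. The integrand is nonnegative and vanishes only if $a^i = \vp(Z^{ii})$. So $(Y,Z) \mapsto (\vp(Z^{ii}))_i$ is a bijection from the solutions of \eqref{bsde} to the Nash equilibria, the payoff vector is $Y_0$, and every equilibrium is subgame perfect. Markovian solutions give Markovian equilibria. Conversely, if $a$ is Markovian, then so is each $Z^i$, by the contraction argument in the proof of Theorem \ref{thm:main}.a. As in Example \ref{ex:bounded}, \eqref{test} holds if and only if $1/(q-1) > 1/2$. The corollary now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The assumptions of Corollary \ref{cor:game} hold on a $C^2$-open set of payoffs. This set is dense among the payoffs for which $\diag Dg$ has a zero $x_*$, as it does if the one-shot game with payoffs $g^i$ has a pure Nash equilibrium. Indeed, adding small polynomials that are cut off near $x_*$ gives (N). After smoothing, adding $\lambda_j \sin x^j + \lambda'_j \cos x^j$ to $g^j$ gives (R) for almost all $(\lambda_j,\lambda_j')$ by Sard's theorem.
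\end{remark}

\begin{example}
Let $d = 2$ and
$$
g^1(x) = \cos x^1 + \sin x^2, \qquad g^2(x) = \cos x^2 + \sin x^1.
$$
Then (R) and (N) hold with $x_* = 0$. A classical solution of \eqref{pde} is given by $u^i(t,x) = v(t,x^i) + \bar{v}(t,x^j)$, $j \neq i$, where
$$
v_t + \tfrac12 v_{xx} + H(v_x) = 0, \quad v(T,\cdot) = \cos, \qquad \bar{v}_t + \tfrac12 \bar{v}_{xx} + \vp(v_x) \bar{v}_x = 0, \quad \bar{v}(T,\cdot) = \sin.
$$
Since $H$ is even and Lipschitz, $v$ is even and periodic in $x$. So $p = v_x$ is odd and vanishes at $0$ and $\pi$. It solves $p_t + \frac12 p_{xx} + \vp(p) p_x = 0$ with $p(T,\cdot) = - \sin$. By the strong maximum principle and Hopf's lemma, $p < 0$ on $(0,\pi)$ and $p_x \neq 0$ at $0$ and $\pi$. Hence $u$ is regular on $[0,T]$ for every $T$.

So for all maturities and starting points, this game has exactly one Markovian equilibrium, in which each player reacts only to the coordinate under his or her own control. For the cost $a^2/2$, it is the only Nash equilibrium. For the cost $a^4/4$, there is a continuum of subgame perfect equilibria that both players prefer to it.
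\end{example}

\end{document}
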